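# Distances in random stellar networks: a small-world phase transition beyond Apollonian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random Apollonian network grows by stellar subdivision of uniformly chosen $d$-simplices, and its typical distance is of order $\log n$. We let edges and higher faces be subdivided too, at arbitrary rates, and decide for every such rule in every dimension whether the network is a small world. The answer depends on one explicit parameter $\alpha$. Typical distances are polynomial in $n$ if $\alpha<2$, subpolynomial if $\alpha=2$, and polylogarithmic if $\alpha>2$. Thus these rules never give a small world in dimension two, and always give one in dimension at least four. The transition occurs in dimension three, where we prove that for $\alpha>2$ the typical distance is $(\log n)^{\log\alpha/\log(\alpha/2)+o(1)}$.

## 1. Introduction

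Apollonian networks [3, 8] and their random version [11] combine the hubs, clustering and short distances of real networks with the local structure of a manifold. A random Apollonian network (RAN) starts from a $d$-simplex. In each step, a uniformly chosen $d$-simplex receives a new vertex, which is joined to all its corners. Kolossváry, Komjáthy and Vágó [10] showed that the typical distance, flooding time and diameter of a RAN are asymptotic to explicit multiples of $\log n$.

The Apollonian step is only one of Alexander's stellar subdivisions [2], which can be applied to a face of any dimension. It is a special one: it never destroys an edge, and it produces a tree-like graph. Subdividing an edge does destroy it, so distances between old vertices can grow. This raises a basic question of network geometry: which local growth rules give a small world, and which give a finite-dimensional space? Da Silva, Bianconi, da Costa, Dorogovtsev and Mendes [7] studied it by simulation, and noted that simulation cannot tell a large dimension from an infinite one.

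### Our contribution

We answer this question for all mixtures of uniform stellar subdivisions that include edge moves. The threshold is explicit, and in dimension three we also find the exact polylogarithmic exponent. These graphs have no tree decomposition of bounded width, so the branching-process methods used for RANs do not give their distances. Instead, we follow a given path backwards in time and find a tree structure on the path itself.

#### Random stellar networks

To *subdivide* a face $\tau$ of a simplicial complex, place a new vertex $m$ at its barycentre. Then replace each $d$-simplex $F\supset\tau$ by the $d$-simplices $(F\setminus\{x\})\cup\{m\}$, $x\in\tau$. We call $d$-simplices *facets*.

Fix $d\ge2$ and rates $\lambda_1,\dots,\lambda_d\ge0$, and write $\lambda_\tau=\lambda_{\dim\tau}$. Start from one facet. In each step, choose a face $\tau$ of dimension at least one with probability proportional to $\lambda_\tau$, and subdivide it. The graph after $n$ steps is the *stellar network* $\mathrm{SN}_d(n)$.

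The rates $(0,\dots,0,1)$ give the RAN. Rules with $\lambda_1=0$ never lengthen a distance. We leave them aside and normalise $\lambda_1=1$.

#### Structure of the paper

Section 2 states the results and discusses earlier work. Section 3 develops the counting tools and the combinatorics of paths. Section 4 proves the upper bounds and Section 5 the lower bounds.

## 2. Main results

Let $\mathrm{Hop}(n)$ be the distance between two independent uniform vertices of $\mathrm{SN}_d(n)$. Constants $c,C>0$ may depend on $d$ and the rates, and may change from line to line. "Whp" means with probability tending to one.

### 2.1. Distances in stellar networks

For an edge $e$ of a facet $F$, put
$$\alpha=\sum_{\tau\subset F,\ |\tau|\ge2,\ \tau\ne e}\lambda_\tau\big(|\tau\setminus e|-1\big).$$
This is the growth rate of the number of facets around an edge. Explicitly,
$$\alpha=0\ \ (d=2),\qquad \alpha=1+2\lambda_2+\lambda_3\ \ (d=3),\qquad \alpha\ge\binom{d-1}{2}\ge3\ \ (d\ge4).$$
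For $\alpha>2$ let $\Delta=\log2/\log(\alpha/2)$.

**Theorem 2.1 (Phase transition).**

(a) If $\alpha<2$, then $\mathrm{Hop}(n)\ge n^c$ whp.

(b) If $\alpha=2$, then $\mathrm{Hop}(n)\le\exp(C\sqrt{\log n})$ whp.

(c) If $\alpha>2$, then $\mathrm{Hop}(n)=O_{\mathbb P}\big((\log n)^{1+\Delta}\big)$.

Dimension three is the only one with both phases, and there the exponent in (c) is exact.

**Theorem 2.2 (The exponent in dimension three).** Let $d=3$. If $\alpha>2$, then
$$\frac{\log\mathrm{Hop}(n)}{\log\log n}\ \xrightarrow{\ \mathbb P\ }\ 1+\Delta=\frac{\log\alpha}{\log(\alpha/2)}.$$
If $\alpha=2$, the left side tends to infinity in probability.

For example, perturb a RAN by subdividing each edge at $\varepsilon$ times the rate of a facet. In the plane, any $\varepsilon>0$ destroys the small world. In dimension three $\alpha=1+1/\varepsilon$. The exponent of $\log n$ rises continuously from $1$ to $\infty$ as $\varepsilon$ goes from $0$ to $1$, and distances are polynomial for $\varepsilon>1$.

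### 2.2. The edge rule

Subdividing a uniform edge in each step gives $\alpha=\binom{d-1}2$. By Theorem 2.1, distances are then polynomial exactly when $d\le3$. Two further regimes appear in higher dimensions.

**Theorem 2.3 (Edge rule).** Let $\lambda_2=\dots=\lambda_d=0$.

(a) If $d=4$, then $(\log n)^{1+c}\le\mathrm{Hop}(n)\le(\log n)^{2.71}$ whp.

(b) If $d\ge6$, then $\mathrm{Hop}(n)\ge c\log n$ whp, and $\mathrm{Hop}(n)=O_{\mathbb P}(\log n)$.

**Remark 2.4.** The proofs work inside the initial facets, so they apply to any finite connected pure initial complex, for instance a sphere. We do not determine the power of $n$ for $\alpha<2$, the order at $\alpha=2$, or the exact exponent for general rules in $d\ge4$. Our lower bounds apply to the diameter, but our upper bounds do not.

### 2.3. Related literature

Albenque and Marckert [1] found the typical distance in planar RANs. The diameter was determined in [6, 9, 10], and [10] also gives a central limit theorem for typical distances in all dimensions. Bianconi and Rahmede [4] introduced weighted relatives of RANs, whose degrees were analysed by Fountoulakis, Iyer, Mailler and Sulzbach [12]. In these models the graph only gains edges.

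For $d=2$, the edge rule is model G2 of [7], where its mixtures with the Apollonian rule are also considered. Theorem 2.1(a) shows that all these surfaces are finite-dimensional, in the sense that distances grow polynomially. We know of no published rigorous result on distances under random edge subdivision, and of no earlier prediction of the threshold.

The path-doubling construction in Section 4 resembles Biskup's binary hierarchy for long-range percolation [5], which gives an exponent of the same form as $\Delta$.

## 3. Structure of stellar networks

### 3.1. Carriers and histories

Give each face $\tau$ with $|\tau|\ge2$ an independent exponential clock of rate $\lambda_\tau$. Let $K_t$ be the complex at time $t$, and $t_n$ the time of the $n$th move. Each subcomplex evolves autonomously, and subcomplexes with no common edge evolve independently.

We identify simplices with their vertex sets. The *carrier* $\sigma_s(z)$ of a point $z$ is the smallest simplex of $K_s$ containing it. For $s\le t$,
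$$|\sigma_t(z)|\le|\sigma_s(z)|,\qquad \sigma_t(z)\subset\sigma_t(z')\ \Rightarrow\ \sigma_s(z)\subset\sigma_s(z').\tag{3.1}$$
If $\sigma_s(p)\cup\sigma_s(q)$ is a simplex, it is the carrier of every point of the open segment $pq$.

Sending each vertex of $K_t$ to a vertex of its carrier in $K_s$ does not lengthen paths. Hence the graph distance $\mathrm{dist}_t(A,B)$ between two subcomplexes of $K_s$ is nondecreasing in $t\ge s$.

Let $\rho$ be empty or an edge of a facet $F$. A vertex $x\notin\rho$ can be moved into the interior of $F$ by successively replacing it with its midpoint with each other vertex. So, with positive probability, $F$ has after unit time an *interior descendant*: a facet containing $\rho$ whose other vertices are interior to $F$.

For a tuple $\boldsymbol\rho=(\rho_1,\dots,\rho_k)$ of simplices, write $x\preceq y$ if every entry containing $x$ also contains $y$. Define
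$$a(\tau)=\#\{x\in\tau:\ x\preceq y\text{ for all }y\in\tau\},\qquad g(\boldsymbol\rho)=\sum_\tau\lambda_\tau\,(a(\tau)-1).$$
The sum runs over the faces $\tau$ of the entries with $|\tau|\ge2$, each counted once. Appending a face of an entry to the tuple cannot increase $g$.

A *successor* of $\boldsymbol\rho$ after a move is a tuple whose entries had carriers $\rho_1,\dots,\rho_k$ just before the move. Put $I(\boldsymbol\rho)=\sum_{i,j}|\rho_i\cap\rho_j|$.

**Lemma 3.1.** Let a face $\tau$ of some entry be subdivided. No $|\rho_i\cap\rho_j|$ is larger in a successor, and exactly $a(\tau)$ successors have the same value of $I$.

*Proof.* An entry $\rho_i\supset\tau$ becomes $(\rho_i\setminus S_i)\cup\{m\}$ with $\emptyset\ne S_i\subset\tau$. Other entries do not change. This gives the first claim. All intersections keep their sizes exactly when all $S_i$ equal one singleton $\{x\}$, and every entry containing $x$ contains $\tau$. ∎

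A *$k$-history* on $[0,T]$, with $T$ a positive integer, consists of $k$ points $z_i$, each followed up to a time $r_i\le T$. Its *gain* is $\int_0^Tg\,ds$, where $g$ is evaluated on the carriers $\sigma_s(z_i)$ with $r_i\ge s$. Its *record* lists the integers $\lceil r_i\rceil$ and the simplices $\sigma_{\lceil r_i\rceil}(z_i)$.

Rounding the $r_i$ up changes the gain by at most $C(k)$. The *weight* of a record is $\exp(-\text{gain})$, computed with the rounded times.

**Lemma 3.2 (Counting histories).** In any initial complex, the expected total weight of the records starting from a given $k$-tuple is at most $(2T)^{C(k)}$. In particular, starting from one facet,
$$\mathbb P(\text{some $k$-history on $[0,T]$ has gain}<-x)\le(2T)^{C(k)}e^{-x}.\tag{3.2}$$

*Proof.* Fix the rounded times, for which there are at most $(T+1)^k$ choices. Let $Y_j(s)$ be the total weight of the records truncated at time $s$ whose current tuple has $I=j$.

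By Lemma 3.1, the moves, counting only successors with unchanged $I$, increase each term at expected relative rate $g$. This cancels the derivative of its weight. Hence $\frac d{ds}\mathbb EY_j\le C\sum_{j'>j}\mathbb EY_{j'}$ between the fixed times. At those times $I$ can only decrease. Since $I$ takes boundedly many values, the total grows at most polynomially. Markov's inequality gives (3.2). ∎

Start from a facet $F$, let $Z_t$ be the number of facets at time $t$, and put $\beta=\sum_{\tau\subset F}\lambda_\tau(|\tau|-1)$. Let $Z^e_t$ be the number of facets containing an edge $e$ of $F$ when the clock of $e$ is switched off.

**Lemma 3.3.** We have $\mathbb EZ_t=e^{\beta t}$ and $\mathbb EZ_t^k\le C(k)e^{k\beta t}$. The same holds for $Z^e_t$ with $\alpha$ in place of $\beta$. Moreover, $t_n=\beta^{-1}\log n+O_{\mathbb P}(1)$.

*Proof.* Let $(\rho,G)$ be $(\emptyset,\beta)$ or $(e,\alpha)$. Subdividing $\tau$ in a facet containing $\rho$ gives $|\tau\setminus\rho|$ facets containing $\rho$. This gives the means.

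Call a $k$-tuple of such facets *loose* if no two entries share two vertices outside $\rho$. Loose tuples have loose successors and multiply at expected rate $kG$. A tuple that is not loose has an edge outside $\rho$ in two entries, so its successors with the same $I$ multiply at rate at most $kG-1$. The expected number of tuples that are not loose is therefore at most a polynomial times $e^{(kG-1)t}$. Integrating their contribution to the loose tuples gives the moment bound.

The martingale $e^{-\beta t}Z_t$ is thus bounded in $L^2$, and its limit is positive with positive probability. At any time each facet starts a copy of the process, so the limit is almost surely positive by Lévy's zero–one law. The lower bound on $t_n$ follows from $n\le Z_{t_n}$.

Given $K_t$, each facet gains an interior vertex within unit time with probability at least $c$. So at least $cZ_t/2$ moves occur in that time with probability at least $c/2$. Trying successive unit intervals gives the upper bound on $t_n$. ∎

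### 3.2. Distances in stellar networks: the main idea

Here is the heuristic behind the threshold. An edge that survives for time $h$ lies in about $e^{\alpha h}$ facets, each offering a detour of length two. Both edges of a detour survive for a further time $h'$ with probability $e^{-2h'}$, so the best detour has $h'\approx\alpha h/2$.

Doubling the length of a path therefore multiplies its lifetime by $\alpha/2$. If $\alpha>2$, an edge is stretched to length $t^\Delta$ by time $t\asymp\log n$. A typical path crosses about $t$ scales, which gives $t^{1+\Delta}$. If $\alpha<2$, the lifetimes shrink and lengths grow exponentially in $t$.

The lower bounds must exclude all other strategies. A short path may avoid old vertices, or run along an old edge whose pieces have huge degrees. We will associate with any short path a history of very negative gain, contradicting Lemma 3.2.

### 3.3. Combinatorial analysis of detours

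In this subsection $d\in\{2,3\}$, so a triangle lies in at most two facets. Fix a self-avoiding path $P$ in $K_t$, and consider times $s\le t$. Two subpaths *overlap* if they share an edge and neither contains the other.

Let $H$ be a subpath with ends $p,q$ and at least one inner vertex. It is a *detour at time $s$* if

- $E=\sigma_s(p)\cup\sigma_s(q)$ is an edge, and
- for some vertex $y\notin E$, the carrier of every inner vertex contains $E\cup\{y\}$.

A *detour* is a subpath that is a detour at some time. It is *born* at the first such time, and the closed edge $E$ at that time is its *base*. It is *dead* once $\sigma_s(p)\cup\sigma_s(q)$ is not a simplex. Until then it is *alive*, even before its birth.

The inner vertices of $H$ lie off its base. It dies when the edge $uw$ containing $p$ and $q$ is subdivided strictly between them. The open stars of $u$ and $w$ just after this move are disjoint. We call them $O_1\ni p$ and $O_2\ni q$. From then on, a point lies in $O_i$ exactly when some vertex of its carrier does.

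**Lemma 3.4 (Tree structure of detours).**

(a) If an end of a detour $H'$ is an inner vertex of a detour $H$, then $H'$ is born strictly after $H$. Consequently, detours never overlap.

(b) If $H$ is unborn at time $s$, then $\sigma_s(p)\cup\sigma_s(q)$ has at least three vertices and lies in the carrier of every inner vertex. So the vertices of $H$ have at most five distinct carriers.

*Proof.* In (a), the carrier of that end has at least three vertices at the birth of $H$, and at most two at the birth of $H'$. Overlapping detours would each be born after the other.

In (b), apply (3.1) backwards from the birth of $H$. If the union were an edge, $H$ would already be a detour at time $s$. ∎

A *curve* is obtained from a subpath by *straightening* some edge-disjoint detours, that is, replacing them by straight segments. The remaining vertices of $P$ are its *corners*, and its *pieces* are the edges and segments between consecutive corners. It is *valid* at time $s$ if the straightened detours are alive.

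Let $\Gamma$ be a finite union of valid curves. Its *cells* are the carriers of its corners and of the midpoints of its pieces. They define the preorder $\preceq$, its equivalence *classes*, and the number $g(\Gamma)$. We use the following terms.

- An edge of a cell is *crossing* if its ends are incomparable. We write $\chi(\Gamma)$ for the number of pairs of classes joined by a crossing edge.
- For a class $Q$, the set $D(Q)$ consists of the vertices strictly above $Q$. The set $N(Q)$ consists of those joined to $Q$ by a crossing edge.
- A class is *terminal* if it lies in the carrier of an end of one of the curves.
- A *pocket* is a four-vertex cell $E\cup\{x,y\}$, not the carrier of an end, such that $x$ and $y$ lie in no other cell.

Let $Q$ be nonterminal. A maximal stretch of $\Gamma$ on which the carriers contain $Q$ is bounded by two distinct corners. The carriers of these corners miss $Q$, so they lie in $D(Q)\cup N(Q)$. Distinct points cannot have the same one-vertex carrier, so
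$$|D(Q)|+|N(Q)|\ge2.\tag{3.3}$$
Suppose further that $N(Q)=\emptyset$ and $|D(Q)|=2$, as in a pocket. Then *each such stretch comes from a detour at time $s$*. Indeed, its inner corners have carriers containing $D(Q)\cup Q$. Any detour straightened inside it is therefore unborn, and Lemma 3.4(b) covers its inner vertices.

**Lemma 3.5.** Let $\Gamma$ have $\ell$ pockets. If each of its curves has both ends in the $1$-skeleton, with different carriers, then
$$g(\Gamma)\le\alpha\ell-\chi(\Gamma).$$
For a single curve with arbitrary ends, $g(\Gamma)\le\alpha\ell-\chi(\Gamma)+C_0$, where $C_0$ is a constant.

*Proof.* Positive terms of $g$ come from faces $\tau\subset Q\cup D(Q)$ with $|\tau\cap Q|\ge2$, for a class $Q$. Cells have at most four vertices. So, by (3.3), a nonterminal class with $|Q|\ge2$ is of one of these types:

| size of $Q$ | size of $D(Q)$ | $N(Q)$ | contribution |
|---|---|---|---|
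| 2 | 2 | empty (a pocket) | $1+2\lambda_2+\lambda_3=\alpha$ |
| 2 | 0 or 1 | nonempty | at most $1+\lambda_2$ |
| 3 | 0 | at least two singleton classes | $3+2\lambda_2$ |

Under the first hypothesis, a terminal class with $|Q|\ge2$ is the two-vertex carrier of an end, so $D(Q)=\emptyset$. The curve must leave the open star of $Q$, so $N(Q)\ne\emptyset$. This class therefore fits the second row. For a single arbitrary curve, the terminal classes contribute at most a constant.

A crossing pair of classes $Q,Q'$ contributes $-|Q||Q'|$ through edges. It also contributes $-\lambda_2$ for each triangle with two vertices in one class and one in the other. These triangles cancel the $\lambda_2$ terms in the last two rows.

Charge the remaining $1$ in the second row to one crossing pair at $Q$. Split the $3$ in the third row equally between two pairs. Pairs of sizes $(1,1),(1,2),(2,2),(1,3)$ then contribute at most $-1,-1,-2,-3/2$ respectively. ∎

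**Lemma 3.6.** Let $H$ be a dead detour. Suppose $\Gamma$ contains a curve within $H$ that starts at $p$ and leaves $O_1$. Then some cell of this curve contains a crossing edge with an end in $O_1$. The same holds for $q$ and $O_2$, and two such edges belong to different pairs of classes.

*Proof.* The curve first leaves $O_1$ at a corner $z$. This is an inner vertex of $H$, so it is off the base. Hence there is $y\in\sigma_s(z)\setminus\sigma_s(p)$.

Every carrier on the arc $[p,z)$ has a vertex in $O_1$. Choose $x$ maximal among these vertices.

If $x$ is in all the carriers on the arc, then $x$ and $y$ share the cell just before $z$. Since $x\in\sigma_s(p)\setminus\sigma_s(z)$, the edge $xy$ is crossing.

Otherwise, the carrier of some corner of the arc omits $x$, while that of an adjacent piece contains it. Take $x'\in O_1$ in the carrier of this corner. Then $x'\not\preceq x$, and by maximality $xx'$ is crossing.

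Finally, the two classes of a crossing pair lie in a common cell, and no cell meets both $O_1$ and $O_2$. ∎

For an edge $e$ of a subpath $R$, obtain $\Gamma(R,e)$ by straightening the maximal detours in $R$ among those not containing $e$. The *body* $\Gamma(R)$ is obtained by straightening the maximal detours properly contained in $R$. Let $c_s(\Gamma)$ be the number of distinct carriers of corners at time $s$. It is nondecreasing in $s$.

**Lemma 3.7.** There is $k_0\ge6$ with the following property. If $\Gamma=\Gamma(R,e)$ is valid at time $s$, and either $R$ is a dead detour or $c_s(\Gamma)\ge k_0$, then $g(\Gamma)\le\alpha-2$.

*Proof.* A nonterminal class with $N=\emptyset$ and $|D|=2$ gives an unstraightened detour, which must contain $e$. So this class lies in the carrier of $e$. In particular there is at most one pocket. If $R$ is dead, Lemmas 3.5 and 3.6 finish the proof.

Otherwise it suffices to show that $\chi$ is large when $c_s(\Gamma)$ is. Mark the ends of crossing edges, the carriers of $e$ and of the ends of $R$, and all vertices above these. At most $C(\chi+1)$ vertices are marked.

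By (3.3) and the previous observation, an unmarked vertex has three vertices strictly above it. Each of these has at most two strictly above it, so is marked. A triangle lies in at most two facets, so the cells have at most $C(\chi+1)^3$ vertices altogether. ∎

## 4. Upper bounds on distances

Here $\alpha\ge2$, so $d\ge3$. A *$k$-fan* on an edge $e=uw$ is a union of $k$ facets, its *members*, which contain $e$ and pairwise meet only in $e$. Start the process from a $k$-fan, and let $X_T^{(k)}$ be the distance from $u$ to $w$ at time $T$. Write $X_T=X_T^{(1)}$.

These variables are nondecreasing in $T$. They have all moments, being bounded by the geometrically distributed number of pieces of $e$.

Until $e$ is subdivided, the members evolve independently, and each keeps a descendant containing $e$. So a $k$-fan persists. When $e$ is subdivided, both halves inherit a $k$-fan.

We need one local construction. Write a member as $\{u,w,x,y\}\cup\eta$. Subdivide $wy$ at $m$, and then $um$ at $m'$. Among the resulting facets are
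$$F_1=\{u,x,y,m'\}\cup\eta,\qquad F_2=\{w,x,m,m'\}\cup\eta,\qquad F_3=\{u,w,x,m'\}\cup\eta.$$
By further edge moves, replace each $z\in\{m'\}\cup\eta$ by the midpoint of $yz$ in $F_1$, and by the midpoint of $mz$ in $F_2$. Finally, replace $x$ by the midpoint of $m'x$ in $F_3$.

Now $F_1\supset ux$, $F_2\supset xw$ and $F_3\supset e$, and no two of them share an edge. We call $(F_1,F_2)$ a *route*. In any fixed time during which $e$ survives, each member independently produces this configuration with positive probability.

**Lemma 4.1 (Doubling).** There is $C$ such that, for all $a,T\ge0$ and $\ell\ge1$,
$$\mathbb P(X_T\le\ell)\ge e^{-a}\quad\Longrightarrow\quad\mathbb P(X_{T+2a/\alpha}\le2\ell)\ge e^{-2a/\alpha-C}.$$

*Proof.* Put $h=2a/\alpha$. Condition on $e$ surviving until time $h+2$, which has probability $e^{-h-2}$.

By Lemma 3.3 and the Paley–Zygmund inequality, with probability at least $c$ there are at least $e^{2a}/2$ facets around $e$ at time $h$. With conditional probability at least $c$, a fixed fraction of them have interior descendants at time $h+1$. These form a fan.

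Each member of this fan independently has probability at least $ce^{-2a}$ of the following event: it has a route at time $h+2$, and after further time $T$ both $\mathrm{dist}(u,x)$ in $F_1$ and $\mathrm{dist}(x,w)$ in $F_2$ are at most $\ell$. So some member succeeds with probability at least $c$. Monotonicity in time finishes the proof. ∎

The next lemma turns a positive probability into a moment bound.

**Lemma 4.2 (Amplification).** If $\mathbb P(X_T\le\ell)\ge p$, then $\|X_T\|_{3/2}\le C\ell p^{-C}$.

*Proof.* Let $M(k)=\mathbb E[(X_T^{(k)})^{3/2}]$, and run a $k$-fan for time $1/10$. If $e$ is subdivided, we apply Minkowski's inequality to its two halves. Otherwise we still have a $k$-fan, together with a binomial number of routes, and these all evolve independently. Hence
$$M(k)\le\Big(\tfrac1{10}\,2^{3/2}+(1-cp^2)^k\Big)M(k)+(2\ell)^{3/2}.$$
Thus $M(k)\le2(2\ell)^{3/2}$ for $k\ge Cp^{-2}$. It remains to prove
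$$M(k)\le C\,M(k+\lceil k/2\rceil)\qquad(k\ge1),\tag{4.1}$$
since iterating this gives $M(1)\le Ck^CM(k)$.

Regard each member as a pair of facets containing $e$, initially equal. A pair is *finished* when its two facets share no vertex outside $e$. By Lemma 3.1 the number of shared vertices never increases. In an unfinished pair we can make it decrease at rate at least $2$:

- If the facets are equal, use any face with at least two vertices outside $e$. These have total rate $\alpha\ge2$ if $d=3$, and at least $3$ if $d\ge4$.
- If they differ and share $z\notin e$, use $xz$ or $yz$, where $x$ lies only in the first facet and $y$ only in the second.

Once $\lceil k/2\rceil$ pairs are finished, we have the larger fan in (4.1). Until then, decreases occur at total rate at least $k+1$. Meanwhile $e$ is subdivided at rate $1$, and both halves inherit the configuration.

Let $b_j$ be the largest $3/2$-moment of the distance at time $T$, over initial configurations of $k$ pairs with at most $j$ shared vertices outside $e$ in total. Conditioning on the first of these two events gives
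$$b_j\le\max\Big\{M(k+\lceil k/2\rceil),\ \frac{2^{3/2}b_j+(k+1)b_{j-1}}{k+2}\Big\}.$$
Since $2^{3/2}<3$, the second alternative implies $b_j\le(1+C/k)b_{j-1}$. We have $b_0\le M(k+\lceil k/2\rceil)$ and $M(k)\le b_{(d-1)k}$, so (4.1) follows. ∎

**Lemma 4.3.** If $\|X_T\|_{3/2}\le f(T)$ with $f$ nondecreasing and $f(T+1)\le Cf(T)$, then $\mathrm{Hop}(n)=O_{\mathbb P}\big(f(\beta^{-1}\log n)\log n\big)$.

*Proof.* Fix an initial vertex $o$. For a facet $F$ of $K_t$, let $D(F)$ be the largest distance from $o$ to a vertex of $F$. Each facet shares a vertex with its parent. So $D(F)\le\sum_{F'}Y(F')$, where $F'$ runs over $F$ and its ancestors, and $Y(F')$ is the largest distance in $K_t$ between two vertices of $F'$.

Facets are born at time $s$ at expected rate at most $Ce^{\beta s}$. Each $Y(F')$ is counted once for every descendant of $F'$. Hölder's inequality and Lemma 3.3 give
$$\mathbb E\sum_FD(F)\le Cf(t)\Big(\|Z_t\|_3+\int_0^te^{\beta s}\|Z_{t-s}\|_3\,ds\Big)\le C(1+t)f(t)e^{\beta t}.$$
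Take $t=\beta^{-1}\log n+b$ with $b$ large. Then $t_n\le t$ with probability close to one. On this event, the distances from $o$ to the vertices of $\mathrm{SN}_d(n)$ sum to at most $(d+1)\sum_FD(F)$. Markov's inequality finishes the proof. ∎

*Proof of Theorem 2.1(b) and (c).* Let $\alpha>2$. Start from $\mathbb P(X_T\le1)=e^{-T}$, and apply Lemma 4.1 a total of $\lceil\log T/\log(\alpha/2)\rceil$ times. The exponent $a$ becomes bounded, so $\mathbb P(X_T\le2T^\Delta)\ge c$ for $T\ge1$.

Let $\alpha=2$. Start from $\mathbb P(X_0\le1)=1$. After $j$ applications we have $\mathbb P(X_{Cj(j-1)/2}\le2^j)\ge e^{-Cj}$.

Lemma 4.2 now bounds $\|X_T\|_{3/2}$ by $CT^\Delta$ and by $e^{C\sqrt T}$ respectively, and Lemma 4.3 applies. ∎

*Proof of the upper bounds in Theorem 2.3.* For $d=4$ we have $\alpha=3$ and $1+\Delta<2.71$.

Let $d\ge6$, and suppose that $e=uw$ is subdivided first. Call a $(d-1)$-simplex $\sigma$ a *bridge* if $\sigma\cup\{u\}$ and $\sigma\cup\{w\}$ are facets. There is now one bridge. Each bridge splits into two at rate $\binom d2$ and is destroyed at rate $2d<\binom d2$. So the expected number of bridges grows exponentially.

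With positive probability, a bridge has after unit time a bridge in its relative interior. Such interior bridges are pairwise disjoint, so they evolve independently. Sampled at long enough intervals, they form a supercritical Galton–Watson process. Hence $\mathbb P(X_T\le2)\ge c$ for all $T$, and Lemmas 4.2 and 4.3 apply. ∎

## 5. Lower bounds on distances

### 5.1. Reduction to a stretching estimate

**Lemma 5.1.** Put $t=\beta^{-1}\log n$ and $s=\lceil\log t\rceil^2$. Suppose that, for some constant $k_1\ge1$ and all large $t$, the following holds with probability at least $1-t^{-4}$: any two simplices at distance at least $k_1$ in $K_s$ are at distance at least $M$ in $K_{t/3}$. Then $\mathrm{Hop}(n)\ge Mt/(3s)$ whp.

Without this hypothesis, $\mathrm{Hop}(n)\ge c\log n$ whp.

*Proof.* By Lemma 3.3 we may assume $|t_n-t|\le b$ for a large constant $b$. For a facet $F$ of $K_{t+b}$, let $F_j$ be its ancestor at time $js$, for $1\le j\le J=\lfloor t/(2s)\rfloor$.

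In unit time a facet has on average $e^\beta$ descendants, of which a fixed fraction are interior. Each interior step in an ancestral line adds a new separating boundary, disjoint from the earlier ones. A binomial tail bound therefore gives the following. In expectation, only $Cne^{-cs}$ facets $F$ have $F_{j+1}$ within distance $k_1$ of $\partial F_j$ at time $(j+1)s$.

By Cauchy–Schwarz and Lemma 3.3, the stretching event fails inside $F_j$ for at most $Cnt^{-2}$ facets $F$ in expectation. Summing over $j$, only $o(n)$ facets have either defect. Also, the expected number of pairs of facets with the same ancestor $F_1$ is $O(n^2e^{-\beta s})$.

Assign to each vertex a facet containing it. Each facet is used at most $d+1$ times. So whp the facets of two uniform vertices have no defect and have different ancestors $F_1$. A path between them passes from $\partial F_{j+1}$ to $\partial F_j$ inside $F_j$ for every $j<J$, using at least $M$ edges each time.

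For the last claim, the same binomial bound gives $ct$ interior steps between $F_1$ and $F_J$, for all but $o(n)$ facets. ∎

### 5.2. Proof of Theorem 2.1(a)

Here $\alpha<2$, so $d\le3$. By Lemma 5.1, the following estimate suffices.

**Proposition 5.2.** Let $s$ be a positive integer and $t\ge s$. With probability at least $1-Ce^{Cs-ct}$, any two simplices at distance at least $k_0$ in $K_s$ are at distance at least $e^{c(t-s)}$ in $K_t$.

*Proof.* Let $P$ be a shortest path in $K_t$ between two such simplices. Cut time into windows $[s_j,s_{j+1}]$, where $s_j=s+jT$ and $0\le j<N=\lfloor(t-s)/T\rfloor$. The integer $T$ is chosen at the end. In each window we either halve the length of a subpath or find a history of negative gain.

*Step 1: choosing subpaths.* Call a subpath $U$ *active* at time $r$ if all detours properly contained in it are alive, and either $U$ is a dead detour or $c_r(\Gamma(U))\ge k_0$.

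If a subpath $V$ contains a dead detour, a minimal one is active. If it contains none and $c_r(\Gamma(V))\ge k_0$, then $V$ itself is active. In particular $P$ contains a subpath $U_0$ active at time $s$, because the carriers of consecutive corners of a valid body lie in a common simplex.

Given $U_j$, active at time $s_j$, call window $j$ *busy* if there is a subpath $V\subset U_j$ such that

1. $|V|\le|U_j|/2$, where $|\cdot|$ denotes length;
2. $c_{s_{j+1}}(\Gamma(V))\ge k_0$;
3. $V$ overlaps no detour that is contained in $U_j$ and born by time $s_j$.

In that case let $U_{j+1}\subset V$ be the active subpath just described, at time $s_{j+1}$.

Otherwise the window is *quiet*. Start it with $U(s_j)=U_j$. Whenever a detour properly contained in $U(r)$ dies, replace $U(r)$ by a minimal dead detour in it. Then $U(r)$ stays active, and we put $U_{j+1}=U(s_{j+1})$.

The number $B$ of busy windows is at most $\log_2|P|$. Condition 3 and Lemma 3.4(a) give, by induction:

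$(*)$ A detour contained in $U_j$ and born by time $s_j$ overlaps no $U_m$ with $m\ge j$.

Fix an edge $e$ of $U_N$. Let $R_j$ be the smallest detour $R\subset U_j$ containing $e$ with $c_{s_j}(\Gamma(R,e))\ge k_0$. If there is none, let $R_j=U_j$. In the first case $R_j$ is born by time $s_j$, by Lemma 3.4(b).

During a quiet window, let $R(r)$ be the smaller of the nested subpaths $R_j$ and $U(r)$. Then $\Gamma(R(r),e)$ is a valid, shrinking subcurve of $\Gamma(R_j,e)$. Lemma 3.7 gives
$$g\big(\Gamma(R(r),e)\big)\le\alpha-2.\tag{5.1}$$

*Step 2: in a quiet window, $c_{s_{j+1}}(\Gamma(R_j,e))$ is bounded independently of $T$.* Let $H_1\supsetneq H_2\supsetneq\cdots$ be the detours that contain $e$ and are properly contained in $R_j$. They are born in this order. Every corner of $\Gamma(R_j,e)$ is a corner of the body of $R_j$ or of some $H_i$.

Each of these bodies has fewer than $2k_0$ distinct carriers at time $s_{j+1}$. Otherwise we could cut it at a corner into two parts with at least $k_0$ carriers each. Neither part overlaps a detour in $U_j$, so the shorter would make the window busy.

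For $i\ge2$, choose an end $v_i$ of $H_i$ that is an inner vertex of $H_{i-1}$. At the birth of $H_i$, the carrier of $v_i$ has at most two vertices, while that of each later $v_{i'}$ has at least three. So these carriers differ from then on.

The $v_i$ are corners of $\Gamma(H_1,e)$. By the minimality of $R_j$, at most $k_0$ of the $H_i$ are born by time $s_j$.

At most $4k_0$ are born during the window. Otherwise, let $H_l$ be the first of them. Then $2k_0$ of the $v_i$ with $i>l$ lie on one side of $e$ and have distinct carriers at time $s_{j+1}$. The first $k_0$ and the last $k_0$ of these span two edge-disjoint subpaths, and are corners of their bodies. A detour overlapping one of these subpaths has some such $v_i$ as an inner vertex, so it contains $e$. If it were born by time $s_j$, it would contain $H_l$, hence the whole subpath. So again the window would be busy.

The vertices of the first $H_i$ still unborn at time $s_{j+1}$ add at most five carriers. This proves the bound.

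Corners with the same carrier at time $s_{j+1}$ have the same carrier throughout the window. The carrier of a valid piece is the union of those of its ends. So the cells of $\Gamma(R(r),e)$ form a $k$-history in the window, with $k$ independent of $T$. By (5.1), its record has weight at least $e^{(2-\alpha)T-C}$.

*Step 3: joining the records.* Let $j<m$ be consecutive quiet windows, and put $R=R(s_{j+1})$. We claim $R_m\subset R$. This is clear if $R=U_{j+1}$. Otherwise $R=R_j$ is a born detour. By $(*)$ it is nested with $U_m$, and the minimality of $R_m$ gives the claim.

Take a piece of $\Gamma(R_m,e)$ that is not a piece of $\Gamma(R,e)$. It lies properly within a detour $H$ that is straightened in $\Gamma(R,e)$ and overlaps $R_m$. Then $R_m$ is not a detour, so $R_m=U_m$. By $(*)$, $H$ is unborn at time $s_{j+1}$. By Lemma 3.4(b), the carrier of our piece at that time contains a cell of $\Gamma(R,e)$ with at least three vertices.

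Given the record of window $j$, there are thus boundedly many choices for the carriers at time $s_{j+1}$ of the points followed in window $m$. By Lemma 3.3 and Hölder's inequality, the expected number of possible starting tuples at time $s_m$ is at most $Ce^{k\beta(s_m-s_{j+1})}$. For the first quiet window we simply count all tuples.

*Step 4: the count.* Fix the set of busy windows. Consider all sequences of records joined as in Step 3, weighted by the product of their weights. By Lemma 3.2 and the Markov property, their expected total weight is at most
$$(2T)^{CN}e^{k\beta(s+BT)}.$$
The sequence obtained from $P$ has weight at least $\exp\{((2-\alpha)T-C)(N-B)\}$. Neither constant $C$ depends on $T$.

Choose $T$ so large that $\frac12((2-\alpha)T-C)\ge C\log(2T)+3$, and put $\varepsilon=\min\{1/2,\,1/(k\beta T)\}$. Apply Markov's inequality and sum over the at most $2^N$ sets of busy windows. The probability that some such path has $B\le\varepsilon N$ is at most $e^{k\beta s-N}$. Outside this event, $|P|\ge2^{\varepsilon N}$. ∎

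### 5.3. Proof of Theorem 2.2

Let $d=3$ and $\alpha>2$. Put $\kappa=1/\Delta$, so that $2^\kappa=\alpha/2$.

**Proposition 5.3.** There are constants $k_1,C_1$ with the following property. Let $L$, $s$ and $A>C_1L^\kappa$ be positive integers. With probability at least $1-(2As)^{C(L)}e^{-s}$, the ends of every path of length at most $L$ in $K_{As}$ have carriers at distance less than $k_1$ in $K_s$.

*Proof.* Put $t=As$. By (3.2), we may assume that every $(L+1)^2$-history on $[0,t]$ has gain at least $-s$. The rest is deterministic. Let $P$ be a self-avoiding path violating the conclusion, with $k_1\ge\alpha+C_0+1$.

*Step 1: removing pockets.* We build a tree of subpaths, called *nodes*, with root $P$. Each node $S$ has a curve $B_r(S)$, equal to $S$ when the node is created.

Whenever $B_r(S)$ has a pocket not containing all inner vertices of $S$, we straighten all the stretches in that pocket. These detours become children of $S$, and their curves evolve by the same rule.

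Suppose a child $M$ is created in the pocket $\Theta_M=E_M\cup\{x,y\}$. Then $M$ lies in the closed tetrahedron $\Theta_M$. From then on, the cells of the parent's curve meet $\Theta_M$ only within the closed edge $E_M$.

*Step 2: the two sides of a dead node.* Let a node $H$ die at time $\delta$, with none of its descendants dead. Let $V_1$ be the subpath from $p$ to the first corner of $B_\delta(H)$ outside $O_1$. Define $V_2$ from $q$ and $O_2$ in the same way. We call these edge-disjoint subpaths the *sides* of $H$.

Every present or future child of $H$ lies within a side or shares no edge with it. This is because the inner points of a future child all have the same carrier at time $\delta$.

Side $V_i$ *ends* at the first time $\delta_i$ when a child $M\subset V_i$, or a descendant of such a child, dies. If this happens by time $t$, choose a minimal such dead node $H_i$. Put $h_i=\min(\delta_i,t)-\delta$.

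After time $\delta$ we go on removing pockets from $B_r(H)$, and we also cut it as follows:

- when $V_i$ ends, delete the open segment of the child containing $H_i$;
- when any other child dies, delete its open segment;
- keep only the components that contain a side that has not ended.

So $B_r(H)$ consists of at most two valid curves. Each joins $p$ to $q$, or joins one of them to an inner vertex of $H$ on the $1$-skeleton. The first hypothesis of Lemma 3.5 therefore holds.

We need the following separation property, together with its mirror image:

$(**)$ If $M\subset V_1$ is a child of $H$, then $E_M$ does not meet $O_2$.

Indeed, $E_M$ meets $O_1$ at an end of $M$. If $M$ is created at or after time $\delta$, then $E_M$ lies in a simplex of $K_\delta$, which cannot meet both stars. If $M$ is created earlier and $E_M$ meets both stars, then $E_M$ contains their centres $u,w$, and so lies in the base of $H$. This is impossible, since one end of $M$ is an inner vertex of $H$.

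*Step 3: histories along a chain.* Let $\delta^0$ be the first time a node dies, and let $H^0$ be a minimal dead node at that time. Consider a chain $H^0\supset\dots\supset H^J$, where each $H^{j+1}$ is one of the two nodes obtained from $H^j$ in Step 2. Write $\delta^j$ and $h_1^j,h_2^j$ for the corresponding times.

For $r<\delta^0$, take the curve $B_r(P)$. For $r\ge\delta^0$, take the union of the $B_r(H^j)$ with $\delta^j\le r$. In either case, recursively substitute $B_r(S)$ for the segment of each node $S\supset H^J$. Call the result $\Gamma_r$.

Follow each vertex of $P$, and each midpoint of two vertices, until the last time it is a corner or the midpoint of a piece of $\Gamma_r$. Corners only disappear as $r$ grows. Before a segment appears, its carrier is a face of a cell. So this history has gain at most $\int_0^tg(\Gamma_r)\,dr$.

A pocket of $\Gamma_r$ is also a pocket of one of its constituents $B_r(S)$, and so contains all inner vertices of $S$. Then $S$ is alive and has no children, so it is the last node substituted, or the root. Hence $\Gamma_r$ has at most one pocket, and none for $r\ge\delta^J$.

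By Lemma 3.6, each side that has begun and not ended provides a crossing edge with an end in its own star. These edges belong to different pairs of classes. For two sides of one node, this is part of that lemma.

For sides of different nodes, suppose the chain enters side $V_1$ of $H^i$ through the child $M$, while $V_2$ has not ended. Let $f$ be the edge provided by $V_2$. If $f$ belonged to the same pair of classes as the edge of a later side, it would lie in a cell within $\Theta_M$. It also lies in a cell of $B_r(H^i)$. By Step 1 it lies in $E_M$, contradicting $(**)$.

Lemma 3.5 now gives
$$-s\le(\alpha+C_0)\delta^0+\alpha(\delta^J-\delta^0)-\sum_{j\le J}(h_1^j+h_2^j).\tag{5.2}$$

To bound $\delta^0$, use the history of $B_r(P)$ alone, up to time $\min(\delta^0,t)$. Every cell contains a maximal class, so the carriers of the ends of $P$ are connected through maximal classes by crossing edges. For $r\ge s$ this forces $\chi\ge k_1$, and so $g\le-1$. Before time $s$ we have $g\le\alpha+C_0$. Since the gain is at least $-s$, we get $\min(\delta^0,t)\le Cs$. Taking $C_1>C$ ensures that $H^0$ exists and $\delta^0\le Cs$.

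*Step 4: convexity.* For $H=H^J$, define
$$\Phi(H)=s+(\alpha+C_0)\delta^0+\alpha(\delta^J-\delta^0)-\sum_{j<J}(h_1^j+h_2^j).$$
Then (5.2) says $h_1+h_2\le\Phi(H)$. Moreover $\Phi(H_i)=\Phi(H)-h_1-h_2+\alpha h_i$. So, if both sides end,
$$h_i\le\Phi(H_i)/\alpha,\qquad\Phi(H_1)+\Phi(H_2)\le\alpha\,\Phi(H).\tag{5.3}$$

Put $a=1/(\alpha-2)$. We prove by induction on $|H|$ that
$$t-\delta\le\Phi(H)\big((1+a)|H|^\kappa-a\big).\tag{5.4}$$
If a side lasts until time $t$, then $t-\delta\le\Phi(H)$ and we are done. Otherwise, the induction hypothesis and (5.3) give
$$t-\delta\le\Phi(H_i)\big((1+a)|H_i|^\kappa-b\big),\qquad b=a-1/\alpha>0.$$
The function $x\mapsto1/((1+a)x^\kappa-b)$ is convex and decreasing on $[1,\infty)$. Since $|H_1|+|H_2|\le|H|$, we obtain
$$\alpha\,\Phi(H)\ge\frac{2(t-\delta)}{(1+a)(|H|/2)^\kappa-b}.$$
This is (5.4), because $2^\kappa=\alpha/2$ and $\alpha b/2=a$.

For $H^0$, both $\delta^0$ and $\Phi(H^0)$ are at most $Cs$. So (5.4) gives $t\le C_1sL^\kappa$ with $C_1$ independent of $L$. This contradicts $t=As$. ∎

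*Proof of Theorem 2.2.* Work on the event of Proposition 5.3, and cut a shortest path into pieces of length at most $L$. For any two subcomplexes of $K_s$, this gives
$$\mathrm{dist}_s<k_1\lceil\mathrm{dist}_{As}/L\rceil.$$
So $\mathrm{dist}_s\ge k_1$ implies $\mathrm{dist}_{As}\ge(L/2k_1)\,\mathrm{dist}_s$.

Take $A=\lfloor C_1L^\kappa\rfloor+1$, and apply this at the times $s,As,A^2s,\dots$. For fixed $L$, the total failure probability is $O(e^{-s/2})$. As $L\to\infty$, the ratio $\log(L/2k_1)/\log A$ tends to $\Delta$. Hence the hypothesis of Lemma 5.1 holds with $M=c(t/s)^{\Delta-\varepsilon}$ for every $\varepsilon>0$. This gives the lower bound. The upper bound is Theorem 2.1(c).

The lower-bound proof used $\alpha$ only through the inequality of Lemma 3.5. So if $\alpha=2$, it applies with any larger number in place of $\alpha$, which gives arbitrarily large exponents. ∎

### 5.4. Proof of the lower bounds in Theorem 2.3

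For $d\ge6$, use the last claim of Lemma 5.1. Let $d=4$, and fix a subcomplex of $K_s$. Define the *height* of a vertex of $K_s$ as its distance from this subcomplex. Give each vertex of $K_{As}$ the largest height in its carrier. Heights change by at most one along an edge.

Suppose the height increases at every step of a path $v_0,\dots,v_8$. For $i\le7$, all vertices of $\sigma_s(v_i)$ are adjacent to a vertex higher than $v_i$, so they all have the same height. Thus these carriers are pairwise disjoint, and they remain so at later times.

Follow $v_0,\dots,v_7$ and the midpoints between them. Write $n_i=|\sigma_r(v_i)|$, so that $n_i+n_{i+1}\le5$. For positive $n,n'$ with $n+n'\le5$, we have $\frac12\binom n2+\frac12\binom{n'}2-nn'\le-1$. Hence, for $r\ge s$,
$$g=\sum_{i=0}^7\binom{n_i}2-\sum_{i=0}^6n_in_{i+1}\le-7+6=-1.$$
The gain is at most $Cs-(A-1)s$. For a large constant $A$, (3.2) excludes all such paths with probability $1-O(e^{-s/2})$.

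So $\mathrm{dist}_s\le7\lceil\mathrm{dist}_{As}/8\rceil$, and every distance of at least $100$ grows by a factor of at least $1.05$. Iterating gives the hypothesis of Lemma 5.1 with $M=c(t/s)^c$, which proves the claim. ∎
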